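\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\FL}{\mathcal FL}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathbf M}
\newcommand{\G}{\mathbf G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[KdV in Fourier-Lebesgue spaces]{Sharp global well-posedness for the Korteweg-de Vries equation in Fourier-Lebesgue spaces}
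\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35A01, 37K10}
\keywords{Korteweg-de Vries equation, gauge transform, well-posedness, norm inflation}

\begin{document}

\begin{abstract}
We determine all the Fourier-Lebesgue spaces $\FL^{s,p}(\R)$, $1\le p\le\infty$, in which the Korteweg-de Vries equation (KdV) is well-posed. For $p\ne2$, this happens exactly when $p>2$, $s>-\frac12-\frac1p$ and $s\ge-1+\frac1{2p}$. In this range the flow is global in time and analytic. Outside of it there is norm inflation, even in spaces contained in $H^{-1}$. The positive part follows from a global theory for the Gardner equation, a gauged form of KdV, which remains valid below the $H^{-1}$-scale and covers the modified KdV equation. The proof combines conservation laws localized to shrinking frequency intervals with multilinear estimates in which only one factor carries the Fourier-Lebesgue norm.
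\end{abstract}

\maketitle

\section{Introduction}

\subsection{Korteweg-de Vries equation}
We study real-valued solutions of
\begin{equation}\label{kdv}\tag{KdV}
\dt u+\dx^3u=3\dx(u^2),\qquad x\in\R,
\end{equation}
with data in the Fourier-Lebesgue spaces, whose norms are
\[
\|u\|_{\FL^{s,p}}=\|\jb\xi^s\ft u(\xi)\|_{L^p(\R)} .
\]
The factor $3$ can be removed by the substitution $u\mapsto 3u$.

The case $p=2$, that of the Sobolev spaces $H^s$, is settled. The flow is analytic for $s\ge-\frac34$ \cite{Bo,KPV,CCT1} and global in time there \cite{CKSTT,Guo,Ki}, and it is not uniformly continuous for $-1\le s<-\frac34$ \cite{CCT1}. Killip and Vi\c san \cite{KV} proved that it nevertheless extends to a continuous global flow on $H^s$ for every $s\ge-1$. For $s<-1$ there is no continuous flow \cite{Mo,MW}; see also \cite{Ca}.

For $p>2$, the first local results are due to Gr\"unrock \cite{Gr2}. The best previous result is that of Chapouto, Correia and Ramos \cite[Theorem 1.1]{CCR}. For $2\le p\le\infty$, they obtain analytic local well-posedness when
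\[
s>\max\big\{-\tfrac12-\tfrac1p,\,-1+\tfrac1{2p}\big\}.
\]
They also show that there is no continuous flow below the $H^{-1}$-scale $s=-\frac12-\frac1p$, and no uniformly continuous flow when $p<\infty$ and $s<-1+\frac1{2p}$. This leaves open the global problem, the two borderlines, the exponents $p<2$, and the region
\begin{equation}\label{gap}
2<p<3,\qquad -\tfrac12-\tfrac1p<s<-1+\tfrac1{2p}.
\end{equation}
In this region $\FL^{s,p}\subset H^{-1}$, and the analogy with $p=2$ suggests that a continuous flow should exist. Our main result settles all these questions, and shows that the analogy fails. We write $S(t)=e^{-t\dx^3}$, and $P_{\le n}$ for the Fourier projection onto $[-n,n]$.

\begin{theorem}\label{T:main}
Let $1\le p\le\infty$ and $s\in\R$.

\smallskip\noindent{\rm(i)} Suppose that
\begin{equation}\label{range}
2\le p\le\infty,\qquad s>-\tfrac12-\tfrac1p,\qquad s\ge-1+\tfrac1{2p}.
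\end{equation}
Then \eqref{kdv} is globally and analytically well-posed in $\FL^{s,p}$. More precisely, given $u_0\in\FL^{s,p}$ and $T>0$, the smooth solutions with data $P_{\le n}u_0$ converge in $C([-T,T];H^{-1})$ to a limit $u$. The map $u_0\mapsto S(-t)u$ is real analytic from $\FL^{s,p}$ to $C([-T,T];\FL^{s,p})$, and
\begin{equation}\label{growth}
\|u(t)\|_{\FL^{s,p}}\le Ce^{C|t|}\|u_0\|_{\FL^{s,p}},\qquad C=C(s,p,\|u_0\|_{\FL^{s,p}}).
\end{equation}

\noindent{\rm(ii)} Suppose that \eqref{range} fails, and that $s<-1$ if $p=2$. Then there is norm inflation: for every $\epsilon>0$ there are a solution $u$ with Schwartz data and a time $0<t<\epsilon$ such that
\[
\|u(0)\|_{\FL^{s,p}}<\epsilon\qquad\text{and}\qquad\|u(t)\|_{\FL^{s,p}}>\epsilon^{-1}.
\]
\end{theorem}

The only case left out, $p=2$ and $-1\le s<-\frac34$, is covered by \cite{KV}. Hence \eqref{kdv} is well-posed in $\FL^{s,p}$ \emph{if and only if} \eqref{range} holds, or $p=2$ and $s\ge-1$. In particular, a flow which is continuous but not analytic occurs only for $p=2$, and for $p<2$ no amount of regularity gives well-posedness.

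The factor $S(-t)$ in (i) matters only for $p=\infty$, where the Airy group is not strongly continuous. The solution $u$ is that of \cite{KV}. This singles out the flow also for $p=\infty$, where smooth data are not dense.

\subsection{Gauged KdV equation}
Our gauge is the Gardner transform \cite{MGK}
\[
u=\M_\kappa[w]:=\dx w+2\kappa w+w^2 .
\]
It sends solutions of the Gardner equation
\begin{equation}\label{gar}\tag{G$_\kappa$}
\dt w+\dx^3w=\dx(2w^3+6\kappa w^2)
\end{equation}
to solutions of \eqref{kdv}. For $\kappa=0$, these are the Miura map and the defocusing modified KdV equation (mKdV). Regularity $s$ for $u$ corresponds to regularity $\sigma=s+1$ for $w$. Transforms of this type were used for rough KdV solutions in \cite{CCT1,BK,KKL}.

\begin{theorem}\label{T:gar}
Let $\kappa\in\R$, $2\le p\le\infty$, $\sigma\ge\frac1{2p}$ and $\sigma>0$. Given a real $w_0\in\FL^{\sigma,p}$ and $T>0$, the smooth solutions of \eqref{gar} with data $P_{\le n}w_0$ converge in $L^4([-T,T]\times\R)$ to a solution $w$. The map $w_0\mapsto S(-t)w$ is real analytic from $\FL^{\sigma,p}$ to $C([-T,T];\FL^{\sigma,p})$, and the analogue of \eqref{growth} holds, with $C$ depending also on $\kappa$.
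\end{theorem}

In \cite[Theorem 1.1(iv)]{CCR}, a different gauged equation is solved for small data when $\sigma>\frac1{2p}$. Theorem~\ref{T:gar} allows large data, all times and the endpoint. The two gauges are compared in Remark~\ref{R:gauge}, and Remark~\ref{R:sharp} shows that the condition $\sigma\ge\frac1{2p}$ is sharp for $2<p<\infty$. We do not treat the scaling-critical point $(\sigma,p)=(0,\infty)$ for \eqref{gar}.

For mKdV and $p<\infty$, the local theory in this range is due to Gr\"unrock and Vega \cite{Gr1,GV}. It was extended to larger spaces by Chen, Guo and Huang \cite{CGH}, who ask whether it can be made global. Theorem~\ref{T:gar} answers this for real data in Fourier-Lebesgue spaces (see Remark~\ref{R:foc} for the focusing sign).

\subsection{Outline of the argument}
For $2<p<\infty$, no conserved quantity controls the $\FL^{s,p}$ norm (Remark~\ref{R:sharp}). We therefore use a weaker norm, in which $|\ft w|^2$ is first averaged over intervals of length $\jb\xi^{-1/2}$. It is controlled by conservation laws in the spirit of \cite{KVZ,KT}. Oh and Wang \cite{OW} localized such laws to unit intervals; see also \cite{HKVZ}. Here the intervals shrink, so the spectral parameter must approach the continuous spectrum. We then prove multilinear estimates in which all factors but one are measured in the weak norm. The reduction of a KdV endpoint to an mKdV endpoint goes back to \cite{CCT1}. Unlike \cite{CCR}, we use complete integrability, so our global results do not extend to non-integrable perturbations.

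Norm inflation comes from three mechanisms. At and below the $H^{-1}$-scale, we refine the weak convergence argument of Molinet \cite{Mo}. In the region \eqref{gap}, a wave packet removes its own chirp by self-phase modulation. This preserves the $L^2$ norm of its Fourier transform, but increases the $L^p$ norm for $p>2$. Here we use the Schr\"odinger approximation of mKdV \cite{CCT1,KSM} and the small dispersion limit of \cite{CCT2}. For $p<2$, a long wave creates a chirp on a packet, through a low-high interaction of the kind used in \cite{KTz}.

\subsection{Organization and notation}
Section~\ref{S:gauge} treats the gauge transform, Sections~\ref{S:fun} and~\ref{S:multi} the function spaces and the multilinear estimates, and Section~\ref{S:cons} the a priori bounds. The theorems are proved in Section~\ref{S:proof}.

We write $\ft w$ and $\wt w$ for the unitary Fourier transforms in $x$ and in $(t,x)$, and $\LL=\dt+\dx^3$. For dyadic $N\ge1$, $\ind_N$ is the indicator of the shell $\{N\le\jb\xi<2N\}$. A \emph{smooth solution} is one in $C_tH^\infty$. By \cite{Ka}, real data in $H^\infty$ generate global smooth solutions of \eqref{kdv} and \eqref{gar}, and these are unique in $C_tH^2$.

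\section{Gauge transform and normal form equation}\label{S:gauge}

Let $\G_\kappa[w]=\LL w-\dx(2w^3+6\kappa w^2)$. Gardner's identity, valid also for complex $\kappa$ and $w$, is
\begin{equation}\label{gid}
\LL u-3\dx(u^2)=(\dx+2\kappa+2w)\G_\kappa[w],\qquad u=\M_\kappa[w].
\end{equation}
Smooth solutions of \eqref{gar}, real or complex, conserve $\int w^2dx$.

\begin{lemma}\label{L:inv}
Let $2\le p\le\infty$, $s>-\frac12-\frac1p$ and $R>0$. For all large $\kappa$, $\M_\kappa$ has an analytic right inverse $u\mapsto w$ on the ball $\|u\|_{\FL^{s,p}}<R$, with $\|w\|_{\FL^{s+1,p}}\le2\|u\|_{\FL^{s,p}}$. If $u\in H^\infty$, then $w\in H^\infty$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|\ft f\|_{L^2(|\xi_1|\ge|\xi|/2)}\les\jb\xi^{-s-\frac12-\frac1p}\|f\|_{\FL^{s+1,p}}$. Hence $\FL^{s+1,p}\subset L^2$ and
\begin{equation}\label{prod}
\jb\xi^s|\ft{fg}(\xi)|\les\jb\xi^{-\frac12-\frac1p}\big(\|f\|_{\FL^{s+1,p}}\|g\|_{L^2}+\|f\|_{L^2}\|g\|_{\FL^{s+1,p}}\big),
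\end{equation}
where the weight on the right belongs to $L^p$. For $\kappa\ge\frac12$, the operator $R_\kappa=(\dx+2\kappa)^{-1}$ has norm at most $1$ from $\FL^{s,p}$ to $\FL^{s+1,p}$. By H\"older's inequality, its norm from $\FL^{s,p}$ to $L^2$ tends to $0$ as $\kappa\to\infty$. So, for large $\kappa$, $y\mapsto u-(R_\kappa y)^2$ is a contraction on the ball of radius $2\|u\|_{\FL^{s,p}}$. We set $w=R_\kappa y$, where $y$ is the fixed point. The last claim follows by bootstrapping in $w'=u-2\kappa w-w^2$, starting from $w\in L^2$.
\end{proof}

We remove the quadratic interactions of high frequencies by one normal form reduction, as in \cite{BIT} and in the first step of \cite{CCR}. Let $P_<=P_{\le1}$, $P_>=1-P_<$ and $J=\dx^{-1}P_>$, and set
\[
\mathcal N[w]=2\dx(w^3)+6\kappa\dx\big((w+P_>w)P_<w\big)-4\kappa Jw\,P_>(2w^3+6\kappa w^2).
\]
Since $\LL(a^2)=2a\LL a+3\dx((\dx a)^2)$ and $\LL Jw=J\G_\kappa[w]+P_>(2w^3+6\kappa w^2)$, we have
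\begin{equation}\label{nf}
\LL\big(w-2\kappa(Jw)^2\big)-\mathcal N[w]=\G_\kappa[w]-4\kappa Jw\,J\G_\kappa[w].
\end{equation}

\section{Functional framework}\label{S:fun}

\subsection{An averaged norm}
Fix $(\sigma,p)$ as in Theorem~\ref{T:gar}. If $p<\infty$, let $q=\max(4,p)$ and $p_0=p$. If $p=\infty$, choose $q\ge4$ with $\frac3{2q}<\sigma$ and let $p_0=q$. Set
\[
\theta=\tfrac3{2q},\qquad\dl=\tfrac1{10q},\qquad b=\tfrac12+\dl ,
\]
so that $\theta<\frac12$ and $\theta\le\sigma+\frac1p$. For $n\in\mathbb Z$, let $k_n=\operatorname{sgn}(n)|n|^{2/3}$. The \emph{blocks} $I_n=[k_n,k_{n+1})$ have length $\ell_n\sim\jb n^{-1/3}\sim\jb{k_n}^{-1/2}$, and $\ell_n\le1$. For functions of $\xi$, define
\[
\|f\|_Z^2=\|m_n\|_{\ell^{q/2}_n},\qquad m_n=\frac1{\ell_n}\int_{I_n}|f|^2d\xi .
\]
Below, $E$ denotes $Z$, or the space with norm $\|\jb\xi^\sigma f\|_{L^p}$, or the one with norm $\|\jb\xi^4f\|_{L^2}$. We write $\|w\|_{\F E}=\|\ft w\|_E$. H\"older's inequality gives
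\begin{equation}\label{emb}
\FL^{\sigma,p}\subset\FL^{\frac1{2p_0},p_0}\subset\F Z,\qquad H^{1/4}\subset\F Z,
\end{equation}
so $E\subset Z$ in all cases. An interval $I$ with $|I|\ges N^{-1/2}$ meets $O(|I|N^{1/2})$ blocks in the shell of size $N$. Hence
\begin{equation}\label{Z}
\|\ind_Nf\|_{L^2(I)}\les|I|^{\frac12}(|I|N^{\frac12})^{-\frac1q}\|f\|_Z,\qquad
\|f\|_{L^2(\jb\xi\les N)}\les N^{\frac12-\theta}\|f\|_Z .
\end{equation}

\begin{lemma}\label{L:E}
The norm $\|f\|_E$ is comparable to the $\ell^r_N$ norm of $\|\ind_Nf\|_E$, where $r\in\{q,p,2\}$ depends on $E$. Moreover, for $0\le\nu\in L^1$ and $1\le K\les N$,
\begin{align}
\big\|\ind_{\jb\xi\les N}\big(|\ind_Nf|^2*\nu\big)^{1/2}\big\|_E&\les\|\nu\|_{L^1}^{1/2}\|\ind_Nf\|_E,\label{E1}\\
\|\ind_{\jb\xi\les K}\|_E\,N^{-\frac12}\|\ind_Nf\|_{L^2}&\les(K/N)^\theta\|\ind_Nf\|_E.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
The first claim holds because each block meets at most two shells. Estimate \eqref{E2} follows from H\"older's inequality, using \eqref{Z} and $\|\ind_{\jb\xi\les K}\|_Z\sim K^\theta$ when $E=Z$.

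Since $p,q\ge2$, Minkowski's inequality reduces \eqref{E1} to a uniform bound for the translates $\ind_{\jb\xi\les N}(\ind_Nf)(\xi-y)$. This is clear for the weighted spaces. For $Z$, a block $I$ in $\{\jb\xi\les N\}$ has length $\ges N^{-1/2}$. By H\"older's inequality, the mean of $|\ind_Nf|^2$ over $I-y$ is then bounded by a constant times the $\ell^{q/2}$ norm of the numbers $m_n$ of $\ind_Nf$, taken over the blocks which meet $I-y$. Each block in the shell meets $O(1)$ of the intervals $I-y$, and the bound follows.
\end{proof}

\subsection{Fourier restriction spaces}
For space-time functions, let
\[
w^\sharp(\xi)=\|\jb{\tau-\xi^3}^b\wt w(\tau,\xi)\|_{L^2_\tau},\qquad
F^\flat(\xi)=\|\jb{\tau-\xi^3}^{b-1}\wt F(\tau,\xi)\|_{L^2_\tau},
\]
and $\|w\|_{X_E}=\|w^\sharp\|_E$. Fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. We use the scalar estimate $\|\psi\int_0^tg\|_{H^b}\les\|g\|_{H^{b-1}}$ from \cite[Lemma 2.1]{GTV}, at each fixed $\xi$. It gives
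\begin{equation}\label{lin}
(\psi S(t)w_0)^\sharp\les|\ft w_0|,\qquad\Big(\psi\int_0^tS(t-t')F(t')dt'\Big)^\sharp\les F^\flat .
\end{equation}
Since $H^b\subset C^{0,\dl}$, the map $w\mapsto S(-t)w$ is bounded from $X_E$ to $C_b(\R;\F E)$. We also have $\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^2_{t,x}}\les\|w^\sharp\|_{L^2}$ and $\|w\|_{L^\infty_{t,x}}\les\|w^\sharp\|_{L^1}$. For $K\ge1$ and every $\xi$,
\begin{equation}\label{split}
F^\flat(\xi)\les K^\dl\|F\|_{L^1_{t,x}}+K^{b-1}\|F\|_{L^2_tL^1_x},
\end{equation}
where the two terms bound the parts with $\jb{\tau-\xi^3}\les K$ and $\jb{\tau-\xi^3}\ges K$, respectively.

\subsection{Bilinear estimates}
From now on $f_j=w_j^\sharp$. For $\xi=\xi_1+\xi_2$, let
\[
\phi=\xi_1^3+\xi_2^3=\tfrac14\xi^3+3\xi(\xi_1-\tfrac\xi2)^2,\qquad\partial_{\xi_1}\phi=3(\xi_1^2-\xi_2^2),
\]
where the derivative is taken at fixed $\xi$. Since $H^b$ is an algebra,
\begin{equation}\label{alg}
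\big\|\jb{\tau-\phi}^b\,\wt w_1(\cdot,\xi_1)*\wt w_2(\cdot,\xi_2)\big\|_{L^2_\tau}\les f_1(\xi_1)f_2(\xi_2).
\end{equation}
By the Cauchy-Schwarz inequality, for fixed $\xi$, any set $\Omega$ and any weight $\omega$,
\begin{equation}\label{CS}
\Big\|\int_\Omega\wt w_1(\cdot,\xi_1)*\wt w_2(\cdot,\xi_2)\,d\xi_1\Big\|_{L^2_\tau}^2
\les\sup_\alpha\int_\Omega\frac{\omega\,d\xi_1}{\jb{\phi-\alpha}^{2b}}\cdot\int_\Omega\frac{f_1(\xi_1)^2f_2(\xi_2)^2}{\omega}\,d\xi_1 .
\end{equation}
If $|\xi_2|\ll|\xi_1|\sim N$ on the supports, taking $\omega=1$ gives the classical bounds
\begin{equation}\label{bil0}
\|\wt{w_1w_2}(\cdot,\xi)\|_{L^2_\tau}\les N^{-1}(f_1^2*f_2^2)^{\frac12}(\xi),\qquad
\|w_1w_2\|_{L^2}\les N^{-1}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\end{equation}
The next estimate needs no separation of the frequencies. Related refinements, for unit intervals, appear in \cite{CGH}.

\begin{lemma}\label{L:bil}
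Suppose that $w_1$ and $w_2$ have frequencies in $\jb\xi\les N$, and that at least one of them has frequencies in $\jb\xi\sim N$. Then
\[
\|w_1w_2\|_{L^2_{t,x}}\les N^{-\frac12}\|f_1\|_{L^2}\|f_2\|_Z .
\]
\end{lemma}

\begin{proof}
For $N\sim1$, put $w_2$ in $L^\infty_{t,x}$. Let $N\gg1$ and $d=\big||\xi_1|-|\xi_2|\big|=\min(|\xi|,|\xi_1-\xi_2|)$, so that $|\partial_{\xi_1}\phi|\sim Nd$.

For $|\xi|>N^{-1/2}$, use \eqref{CS} with $\omega=N\max(d,N^{-1/2})$. The first factor is $O(1)$. Indeed, where $d>N^{-1/2}$ we change variables to $\phi$, which is at most two-to-one, and the remaining $\xi_1$ form an interval of length $\les N^{-1/2}$. Next, for fixed $\xi_1$, \eqref{Z} gives
\[
\int\frac{f_2(\xi_2)^2}\omega\,d\xi_2\les\frac1N\sum_{N^{-1/2}\les D\les N}(DN^{\frac12})^{-\frac2q}\|f_2\|_Z^2\les\frac1N\|f_2\|_Z^2 ,
\]
where $D$ is dyadic and we used that $|\xi_2|\sim N$ if $d\ll N$. Integrating \eqref{CS} in $\xi$ yields the claimed bound for this part.

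For $|\xi|\le N^{-1/2}$, we have $|\xi_1|\sim|\xi_2|\sim N$ and $|\partial_{\xi_1}\phi|\sim N|\xi|$. Take $\omega=f_2(\xi_2)^2$. Each set $\{|\phi-\alpha|\le1\}$ is covered by $O(1)$ intervals of length $(N|\xi|)^{-1}\ge N^{-1/2}$. By \eqref{Z}, the right side of \eqref{CS} is
\[
\les(N|\xi|)^{-1}(N^{\frac12}|\xi|)^{\frac2q}\|f_2\|_Z^2\|f_1\|_{L^2}^2 .
\]
The integral of this over $|\xi|\le N^{-1/2}$ is $\les N^{-1}\|f_2\|_Z^2\|f_1\|_{L^2}^2$.
\end{proof}

Summing over the larger frequency and using \eqref{Z}, we obtain
\begin{equation}\label{L4}
\|w_1w_2\|_{L^2_{t,x}}\les\sum_NN^{-\theta}\|f_1\|_Z\|f_2\|_Z\les\|w_1\|_{X_Z}\|w_2\|_{X_Z}.
\end{equation}
In particular, $X_Z\subset L^4_{t,x}$.

\section{Multilinear estimates}\label{S:multi}

\begin{proposition}\label{P:multi}
Let $\Pi=\sum_i\|w_i\|_{X_E}\prod_{j\ne i}\|w_j\|_{X_Z}$, where the indices run over the factors present in each estimate. Then
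\begin{align}
\|\jb\xi(w_1w_2w_3)^\flat\|_E&\les\Pi,\label{M1}\\
\|\jb\xi(w_1P_<w_2)^\flat\|_E&\les\Pi,\label{M2}\\
\|(w_1w_2w_3\jb\dx^{-1}w_4)^\flat\|_E&\les\Pi,\label{M3}\\
\|(\jb\dx^{-1}w_1\cdot\jb\dx^{-1}w_2)^\sharp\|_E&\les\Pi.\label{M4}
\end{align}
\end{proposition}

The norms depend only on $|\wt w_j|$, so we may assume $\wt w_j\ge0$. We may then enlarge any region of integration. For the same reason, the estimates remain true if bounded Fourier multipliers are inserted in the products. Let $N$ be the largest dyadic frequency among the inputs, so that the output frequency satisfies $\jb\xi\les N$. In \eqref{M1}--\eqref{M3}, the contribution of $N\les1$ is controlled by \eqref{split} with $K=1$, and we assume $N\gg1$.

\subsection{Proof of the cubic estimate \eqref{M1}}
Let $N_0$ and $N_j$ be the dyadic sizes of $\jb\xi$ and $\jb{\xi_j}$, where $\xi=\xi_1+\xi_2+\xi_3$. With $y_j=\xi-\xi_j$,
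\[
\xi^3-\xi_1^3-\xi_2^3-\xi_3^3=3y_1y_2y_3,\qquad y_1+y_2+y_3=2\xi .
\]
By symmetry, we assume $|y_1|\le|y_2|\le|y_3|$, and then $|y_3|\sim N$. Decompose further according to dyadic numbers $A,B$ with
\[
\max(|y_2|,N^{-\frac12})\sim A,\qquad\max(|y_1|,(NA)^{-1})\sim B,
\]
and put $R=AN^{1/2}$ and $L=NAB$. Then $1\les L\les R^2\les N^3$, and either $L\sim1$ or $|y_1y_2y_3|\sim L$.

Let $F$ be one of the resulting pieces and fix $\xi$. We may restrict each $w_j$ to its shell, and also to
\[
|\xi_1-\xi|\les B,\qquad|\xi_2-\xi|\les A,\qquad|\xi_3+\xi|\les A .
\]
Let $a_j=a_j(\xi)$ be the $L^2$ norm of the restricted $f_j$. Noting that $\xi_2+\xi_3=y_1$, define, for the restricted functions,
\[
T_1=a_1\|P_{\les B}(w_2w_3)\|_{L^2},\qquad T_2=a_2\|w_1w_3\|_{L^2},\qquad T_3=a_3\|w_1w_2\|_{L^2}.
\]
We claim that
\begin{equation}\label{T}
F^\flat(\xi)\les L^{-\frac12}T_1+L^{\dl-\frac12}(T_2+T_3).
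\end{equation}
The part with $\jb{\tau-\xi^3}\ges L$ is bounded by $L^{b-1}T_2$, by the second term of \eqref{split}. In the remaining part, $\jb{\tau_i-\xi_i^3}\ges L$ for some $i$. That portion of $w_i$ has $L^2_{t,x}$ norm $\les L^{-b}a_i$, so the first term of \eqref{split} gives $L^{\dl-b}T_i=L^{-1/2}T_i$. This proves \eqref{T}.

Finally, let $\mu(\xi)=B^{-1/2}a_1(\xi)$. By \eqref{E1},
\begin{equation}\label{mu}
\|\ind_{N_0}\mu\|_E\les\|\ind_{N_1}f_1\|_E\qquad\text{if }N_1\ges N_0 .
\end{equation}

\smallskip\noindent\textbf{Case 1:} \emph{at least two of $N_1,N_2,N_3$ are comparable to $N$.}
Lemma~\ref{L:bil} applies to all three pairs. Since $NL^{-1/2}N^{-1/2}=(AB)^{-1/2}$, \eqref{T} gives
\begin{equation}\label{C1}
\jb\xi F^\flat(\xi)\les L^\dl\mu(\xi)\,A^{-\frac12}\big(a_2\|f_3\|_Z+a_3\|f_2\|_Z\big).
\end{equation}

\smallskip\noindent\textbf{Subcase 1.1:} $A\ll N$. All four frequencies are comparable to $N$. By \eqref{Z}, $A^{-1/2}a_j\les R^{-1/q}\|f_j\|_Z$ for $j=2,3$. Hence
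\[
\|\jb\xi F^\flat\|_E\les R^{2\dl-\frac1q}\|\ind_{N_1}f_1\|_E\|f_2\|_Z\|f_3\|_Z .
\]
For fixed $R$ and $L$, we sum over the shells by the first claim of Lemma~\ref{L:E}. We then sum over $L\les R^2$ and over $R$, using $2\dl<\frac1q$.

\smallskip\noindent\textbf{Subcase 1.2:} $A\sim N$. For each $N$, the number of choices of the other parameters is at most a power of $\log N$. So it suffices to bound each piece by $N^{3\dl-\theta}\Pi$, as $3\dl<\theta$. If $N_1\ges N_0$, this follows from \eqref{C1}, \eqref{mu} and $A^{-1/2}a_j\les N^{-\theta}\|f_j\|_Z$. If $N_1\ll N_0$, then $B\sim N_0$ and $N_2\sim N_3\sim N$. Now \eqref{Z} and \eqref{E2} give
\[
\mu\les N_0^{-\theta}\|f_1\|_Z,\qquad\|\ind_{N_0}A^{-\frac12}a_j\|_E\les(N_0/N)^\theta\|f_j\|_E\quad(j=2,3),
\]
and the same bound follows.

\smallskip\noindent\textbf{Case 2:} \emph{two of $N_1,N_2,N_3$ are much smaller than $N$.}
Since $|y_1|$ is the smallest, we have $N_0\sim N_1\sim A\sim N$ and $M:=\max(N_2,N_3)\ll N$. Also $B\les M$ and $L\sim N^2B$. By \eqref{bil0} and \eqref{Z}, $T_2+T_3\les N^{-1}a_1a_2a_3\les N^{-2\theta}a_1\|f_2\|_Z\|f_3\|_Z$. Thus
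\[
NL^{\dl-\frac12}(T_2+T_3)\les N^{3\dl-2\theta}\mu\,\|f_2\|_Z\|f_3\|_Z ,
\]
which is summable as in Subcase 1.2. For $T_1$, Bernstein's inequality and Lemma~\ref{L:bil} give
\[
\|P_{\les B}(w_2w_3)\|_{L^2}\les\min\big(B^{\frac12}a_2a_3,\,M^{-\frac12}a_2\|f_3\|_Z\big).
\]
Therefore
\[
NL^{-\frac12}T_1\les\mu\,\min(B^{\frac12}M,M^{-\theta})\|f_2\|_Z\|f_3\|_Z .
\]
For fixed $B,N_2,N_3$, we sum over $N$ by \eqref{mu} and Lemma~\ref{L:E}. The remaining sum over $B\les M$, $N_2$ and $N_3$ is $\les\sum_MM^{-\theta}\log^2(2M)<\infty$. \qed

\subsection{Proof of \eqref{M2}--\eqref{M4}}
For \eqref{M2}, we have $\jb\xi\sim\jb{\xi_1}\sim N$. By \eqref{bil0}, the corresponding piece satisfies
\[
\jb\xi F^\flat\les\big((\ind_Nf_1)^2*(\ind_{[-1,1]}f_2^2)\big)^{\frac12},
\]
and Lemma~\ref{L:E} gives the result.

For \eqref{M3}, let $F$ be the piece in which $w_i$ has the largest frequency $N$, and let $H=\|\ind_Nf_i\|_{L^2}\prod_{j\ne i}\|f_j\|_Z$. Place one of the other factors in $L^\infty_tL^2_x$ and two in $L^\infty_{t,x}$. By \eqref{Z}, this gives $\|F\|_{L^2_tL^1_x}\les N^{5/2}H$. We also claim that $\|F\|_{L^1_{t,x}}\les N^{-1}H$. To see this, pair $\jb\dx^{-1}w_4$ with $w_i$ (or with $w_1$, if $i=4$), and apply \eqref{L4} to the other pair. Where $|\xi_4|\sim N$, use Lemma~\ref{L:bil} and the factor $\jb{\xi_4}^{-1}$. Where $|\xi_4|\ll N$, use \eqref{bil0} and $\|\jb\xi^{-1}f_4\|_{L^2}\les\|f_4\|_Z$. This proves the claim. Now \eqref{split} with $K=N^{10}$ gives $F^\flat\les N^{10\dl-1}H$. By \eqref{E2}, $\|F^\flat\|_E\les N^{10\dl-\frac12}\Pi$, which is summable since $\dl\le\frac1{40}$.

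For \eqref{M4}, assume $|\xi_2|\le|\xi_1|$ and $\jb{\xi_1}\sim N$, and use
\[
\jb{\tau-\xi^3}^b\les\jb{\tau-\phi}^b+|\xi\xi_1\xi_2|^b .
\]
By \eqref{alg}, the first term contributes $\les N^{-1}\|\ind_Nf_1\|_{L^2}\|\jb\xi^{-1}f_2\|_{L^2}$ at each $\xi$. By \eqref{E2}, its $E$ norm is $\les N^{-1/2}\Pi$. For the second term, the formula for $\phi$ gives $\sup_\alpha\int\jb{\phi-\alpha}^{-2b}d\xi_1\les|\xi|^{-1/2}$. By \eqref{CS} with $\omega=1$, it contributes
\[
\les|\xi|^{b-\frac14}N^{b-1}\big((\ind_Nf_1)^2*(\jb\cdot^{2b-2}f_2^2)\big)^{\frac12}(\xi).
\]
Since $\dl<\theta$, \eqref{Z} gives $\|\jb\cdot^{2b-2}f_2^2\|_{L^1}\les\|f_2\|_Z^2$. By \eqref{E1}, the $E$ norm is $\les N^{2\dl-\frac14}\Pi$. Both bounds are summable. \qed

\section{Conservation laws and a priori bounds}\label{S:cons}

Define $\gamma$ by $2\gamma=1-\frac1{2q}$. For $\alpha,\ell>0$ and $k\in\R$, let
\[
Q_\alpha(\ell,k;w)=\frac1\ell\int\Big\langle\frac{\xi-k}\ell\Big\rangle^{-\alpha}|\ft w(\xi)|^2d\xi .
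\]

\begin{lemma}\label{L:cons}
There are $c,C>0$, depending only on $q$, with the following property. Let $z=\frac12(\ell-ik)$ and $\beta=\kappa/z$, and assume $|\beta|\le\frac12$. For a real smooth solution $w$ of \eqref{gar}, set
\[
\eta(t)^2=Q_{2\gamma}(\ell,k;w(t)),\qquad\zeta(t)^2=|\beta|^2Q_{2\gamma}(\ell,0;w(t)).
\]
On any time interval where $\eta+\zeta\le c$, the function $Q_2(\ell,k;w(t))$ differs from a constant by at most $C(\eta^4+\zeta\eta^2)(t)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We solve the Riccati equation
\begin{equation}\label{ric}
r'+2zr=w\big[1-r^2-\beta(1+r)^2\big].
\end{equation}
Write $w(x)=\ell e^{ikx}f(\ell x)=\ell g(\ell x)$ and $r(x)=e^{ikx}\rho(\ell x)$. Then $\|f\|_{H^{-\gamma}}=\eta$ and $|\beta|\|g\|_{H^{-\gamma}}=\zeta$. As $w$ is real, \eqref{ric} becomes
\[
\rho=(\dx+1)^{-1}\big[(1-\beta)f-2\beta g\rho-(1+\beta)\bar f\rho^2\big].
\]
Since $0<\gamma<\frac12$, the space $H^{1-\gamma}$ is an algebra and acts on $H^{-\gamma}$ by multiplication. For small $c$, the contraction principle gives a solution with
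\[
\|\rho\|_{H^{1-\gamma}}\le2\eta,\qquad\|\rho-(1-\beta)(\dx+1)^{-1}f\|_{H^{1-\gamma}}\les\zeta\eta+\eta^3 ,
\]
and $|r|\le\frac12$. The implicit function theorem and \eqref{ric} show that $r\in C^1_tH^\infty$. We have $\int wr=\int\bar f\rho$, $H^{1-\gamma}\subset H^\gamma$, and $\Re\int\bar f(\dx+1)^{-1}f=Q_2(\ell,k;w)$. Therefore
\[
\Re\frac1{1-\beta}\int wr\,dx=Q_2(\ell,k;w)+O(\zeta\eta^2+\eta^4).
\]

\emph{Step 2.} It remains to show that $\int wr$ is conserved. Let $d=-2zr/(1+r)$ and $W=w+d$. By \eqref{ric},
\[
d'+2zd+d^2=-2w(z+d-\kappa),\qquad W=(\log(1+r))'+\beta w+(1+\beta)wr .
\]
The first identity says that $\M_z[W]=\M_\kappa[w]$, and this function solves \eqref{kdv}. By \eqref{gid}, $(\dx+2z+2W)\G_z[W]=0$. Since $\Re z>0$ and $W$ vanishes at infinity, nonzero solutions of this linear equation are unbounded at $-\infty$. Hence $\G_z[W]=0$, and $\int W^2$ is conserved. Finally, the two identities give
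\[
W^2-w^2=-d'-2zW+2\kappa w=-\big(d+2z\log(1+r)\big)'-2z(1+\beta)wr .
\]
We integrate in $x$ and use the conservation of $\int w^2$.
\end{proof}

\begin{proposition}\label{P:apriori}
There is $c_0>0$ such that, if $|\kappa|\le\frac14$, every real smooth solution of \eqref{gar} with $\|w(0)\|_{\F Z}\le c_0$ satisfies
\[
\sup_{t\in\R}\|w(t)\|_{\F Z}\les\|w(0)\|_{\F Z}.
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{L:cons} with $(\ell,k)=(\ell_n,k_n)$, for all $n$. Here $|\beta_n|\le\frac12$ and $|\beta_n|\les\jb n^{-2/3}$. Let $m_n$ be the mean of $|\ft w|^2$ over $I_n$. Splitting the integral into blocks gives $Q_\alpha(\ell_n,k_n)\les\sum_jK_\alpha(n,j)m_j$, where
\[
K_\alpha(n,j)=\begin{cases}
\jb{n-j}^{-\alpha},&\jb j\sim\jb n,\\
\jb n^{\frac{1-\alpha}3}\jb j^{-\frac{1+2\alpha}3},&\jb j\gg\jb n,\\
\jb n^{\frac13-\alpha}\jb j^{-\frac13},&\jb j\ll\jb n.
\end{cases}
\]
For $\alpha=2$, we have $K_2\les\jb{n-j}^{-5/3}$, and also $Q_2(\ell_n,k_n)\ge\frac12m_n$. Hence
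\[
\|Q_2(\ell_n,k_n)\|_{\ell^{q/2}}\sim\|w\|_{\F Z}^2 .
\]
For $\alpha=2\gamma$, the kernel is $\les\jb{n-j}^{-2\gamma}$ in the first two regions. This maps $\ell^{q/2}$ to $\ell^q$ by Young's inequality, since $2\gamma>1-\frac1q$. By H\"older's inequality, the third region contributes
\[
\les\jb n^{1-2\gamma-\frac2q}\|m\|_{\ell^{q/2}}=\jb n^{-\frac3{2q}}\|m\|_{\ell^{q/2}},
\]
which is in $\ell^q$. Thus $\|\eta_n^2\|_{\ell^q}\les\|w\|_{\F Z}^2$. Moreover, $\ell_n\le\ell_0=1$ and $k_0=0$, so
\[
\zeta_n^2\le|\beta_n|^2\ell_n^{-1}\eta_0^2\les\jb n^{-1}\|w\|_{\F Z}^2,\qquad\|\zeta_n\|_{\ell^q}\les\|w\|_{\F Z}.
\]
As long as $\|w\|_{\F Z}$ remains small, Lemma~\ref{L:cons} therefore applies for every $n$. By H\"older's inequality, it yields
\[
\|w(t)\|_{\F Z}^2\les\|w(0)\|_{\F Z}^2+\|w(t)\|_{\F Z}^3 .
\]
The norm is continuous in time by \eqref{emb}, and a continuity argument concludes the proof.
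\end{proof}

\section{Proof of the main results}\label{S:proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{T:gar}]
\emph{Step 1. Local solutions.} Let $|\kappa|\le\frac14$. In view of \eqref{nf}, consider
\[
\Theta[w]=\psi S(t)\big(w_0-2\kappa(Jw_0)^2\big)+2\kappa(Jw)^2+\psi\int_0^tS(t-t')\mathcal N[w](t')dt' .
\]
Every term is controlled by \eqref{lin} and Proposition~\ref{P:multi}. For $Jw\,P_>(w^2)$ we use \eqref{M1}. For $(Jw_0)^2$ we apply \eqref{M4} to $\psi S(t)w_0$ and evaluate at $t=0$.

Each product in $\Pi$ contains only one $X_E$ norm. So the multilinear terms are bounded for the norm $\|\cdot\|_{X_Z}+\epsilon\|\cdot\|_{X_E}$, with constants independent of $\epsilon>0$. Hence there is $c_E>0$ such that, whenever $w_0\in\F E$ and $\|w_0\|_{\F Z}<c_E$, the map $\Theta$ is a contraction on a small ball for this norm, provided $\epsilon$ is small. The fixed point does not depend on $E$. It is analytic in $w_0$, because $\Theta$ is a polynomial in $(w,w_0)$, and it satisfies
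\begin{equation}\label{loc}
\|w\|_{X_E}\les\|w_0\|_{\F E}.
\end{equation}

\emph{Step 2. Smooth data.} Let $w_0\in H^\infty$ be real and small in $\F Z$. Taking $\F E=H^4$, we get $w\in C([-1,1];H^4)$. The function $y=w-2\kappa(Jw)^2$ solves $\LL y=\mathcal N[w]$ on $[-1,1]$, so $y\in C^1_tL^2$. By \eqref{Z}, $\|Jw\|_{L^\infty}\les\|w\|_{\F Z}$, and we may assume $\|Jw\|_{L^\infty}\le\frac12$. On the set of such $w\in L^2$, the map $w\mapsto y$ is injective and has an invertible derivative. Hence $w(0)=w_0$ and $w\in C^1_tL^2$. Now \eqref{nf} gives $\|\G_\kappa[w]\|_{L^2}\le\frac12\|\G_\kappa[w]\|_{L^2}$. So $w$ is the smooth solution of \eqref{gar} on $[-1,1]$.

\emph{Step 3. Iteration.} Let $w_0\in\FL^{\sigma,p}$ be real and sufficiently small in $\F Z$. Since $q<\infty$, the smooth functions $P_{\le n}w_0$ converge to $w_0$ in $\F Z$. By Proposition~\ref{P:apriori}, the corresponding solutions remain small in $\F Z$ for all times. By Steps 1 and 2 and induction, they converge in $X_Z$ on each unit time interval, and their limit is obtained by iterating the map of Step 1. The convergence holds in $L^4$ by \eqref{L4}, so the limit solves \eqref{gar}. Step 1 with $\F E=\FL^{\sigma,p}$ gives the analyticity, and \eqref{loc} gives the exponential bound.

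\emph{Step 4. Large data.} If $w$ solves \eqref{gar}, then $\ld w(\ld^3t,\ld x)$ solves it with $\ld\kappa$ in place of $\kappa$. For $0<\ld\le1$, by \eqref{emb},
\[
\|\ld w_0(\ld\,\cdot)\|_{\F Z}\les\ld^{1/p_0}\|w_0\|_{\FL^{\frac1{2p_0},p_0}}\les\ld^{1/p_0}\|w_0\|_{\FL^{\sigma,p}}.
\]
So a single small $\ld$ reduces any ball of $\FL^{\sigma,p}$, and any $\kappa$, to Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\,(i)]
By \eqref{range}, $\sigma=s+1$ satisfies the hypotheses of Theorem~\ref{T:gar}. Fix a ball in $\FL^{s,p}$ and take $\kappa$ as in Lemma~\ref{L:inv}. For $u_0$ in this ball, let $w_0$ be its preimage, let $w$ be given by Theorem~\ref{T:gar}, and set
\[
u=(\dx+2\kappa)w+w^2 .
\]
Since $w\in C_tL^2$, the function $\ft{w^2}$ is continuous in $(t,\xi)$. Together with the decay in \eqref{prod}, this shows that $S(-t)w^2\in C_t\FL^{s,p}$, also for $p=\infty$. So $u_0\mapsto S(-t)u$ is a composition of analytic maps, and \eqref{growth} holds. For $u_0\in H^\infty$, $u$ is the smooth solution, by \eqref{gid}.

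If $p<\infty$, then $P_{\le n}u_0\to u_0$ in $\FL^{s,p}\subset H^{-1}$, and the approximation claim follows. If $p=\infty$, fix $-\frac12<s'<s$ and take $\kappa$ large enough for both exponents. The two constructions agree, and $P_{\le n}u_0\to u_0$ in $\FL^{s',\infty}\subset H^{-1}$. In particular, $u$ does not depend on $\kappa$ or on the ball.
\end{proof}

\begin{remark}\label{R:foc}
For $\kappa=0$, the proof of Lemma~\ref{L:cons} also applies to purely imaginary $w$, after replacing $\bar f$ by $-\bar f$. Hence Theorem~\ref{T:gar} holds for the real focusing mKdV equation as well.
\end{remark}

\begin{remark}\label{R:gauge}
In our normalization, the gauge of \cite{CCR} is $u=z+(Jz)^2$. For $\kappa>0$, we have $u=\M_\kappa[Jz+d]$ exactly when
\[
d'+2\kappa d+2dJz+d^2=P_<z-2\kappa Jz .
\]
For $(\sigma,p)$ as in Theorem~\ref{T:gar}, multiplication is bounded from $\FL^{\sigma,p}\times\FL^{\sigma+1,p}$ to $\FL^{\sigma,p}$. So for small $z\in\FL^{\sigma-1,p}$ there is a small solution $d\in\FL^{\sigma+1,p}$. The map $z\mapsto Jz+d$ is analytic, with derivative $(\dx+2\kappa)^{-1}$ at the origin. It therefore conjugates the flow of $z$ to that of \eqref{gar}, for small data and bounded times. In this way, the gauged flow of \cite{CCR} extends analytically to the endpoint $s=-1+\frac1{2p}$, $p<\infty$.
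\end{remark}

\subsection{Ill-posedness: release of high-frequency mass}
Theorem~\ref{T:main}\,(ii) is the union of Propositions~\ref{P:ill1} and~\ref{P:ill2}.

\begin{proposition}\label{P:ill1}
Norm inflation occurs if $s<-1$ and $1\le p\le\infty$, and if $s\le-\frac12-\frac1p$ and $2<p\le\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. Oscillating data.} Fix a real $g\in C_c^\infty((1,2))$. We construct real $v_n\in C_c^\infty((1,2))$ such that
\begin{equation}\label{vn}
\|v_n\|_{\FL^{s+1,p}}\to0,\qquad v_n^2\to g^2\ \text{ in }\mathcal D' .
\end{equation}
For $s<-1$, take $v_n=\sqrt2\,g\cos(nx)$. In the second case, take
\[
v_n=\sqrt{2/n}\;g(x)\sum_{j=n+1}^{2n}\cos(4^jx^2).
\]
Van der Corput's lemma and integration by parts give $|\F(ge^{\pm iKx^2})(\xi)|\les K^{-1/2}\jb{\xi/K}^{-2}$ for $K\ge1$. Hence
\[
|\ft v_n(\xi)|\les n^{-\frac12}\min\big(2^{-n},|\xi|^{-\frac12},2^{6n}|\xi|^{-2}\big),\qquad
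\|v_n\|_{\FL^{\frac12-\frac1p,p}}\les n^{\frac1p-\frac12}.
\]
Also, $v_n^2-g^2$ is a sum of $O(n^2)$ terms $n^{-1}g^2\cos(Kx^2)$ with $K\ge4^n$. Each of them pairs with a test function to give $O(4^{-n})$. This proves \eqref{vn}. In both cases $v_n$ is bounded in $L^2$, tends to $0$ weakly, and hence tends to $0$ in $H^{-1}$.

By Lemma~\ref{L:inv}, there are $\kappa>0$ and a real $W\in H^\infty$ with $\M_\kappa[W]=-g^2$. Let $w_n$ solve \eqref{gar} with data $W+v_n$. Then $u_n=\M_\kappa[w_n]$ solves \eqref{kdv}, with
\[
u_n(0)=v_n'+h_n,\qquad h_n=2(\kappa+W)v_n+v_n^2-g^2 .
\]
The functions $h_n$ are supported in $[1,2]$, bounded in $L^1$, and tend to $0$ in $\mathcal D'$. So $\ft h_n$ is bounded and tends to $0$ locally uniformly. Since $s<-\frac1p$, we conclude that $u_n(0)\to0$ in $\FL^{s,p}$.

\emph{Step 2. Compactness.} With $\varphi=\tanh x$, Kato's smoothing identity reads
\[
\frac d{dt}\int\varphi w_n^2=\int\varphi'''w_n^2-\int\varphi'\big(3(\dx w_n)^2+3w_n^4+8\kappa w_n^3\big).
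\]
As $3w^4+8\kappa w^3\ge-\frac{16}3\kappa^2w^2$, the sequence $w_n$ is bounded in $L^\infty_tL^2\cap L^2_tH^1_{\rm loc}$ for $t\in[0,1]$. By the equation, $\dt w_n$ is bounded in $L^2_tH^{-3}_{\rm loc}$. Along a subsequence, $w_n\to w$ in $L^2([0,1];L^2_{\rm loc})$ and $w_n(t)\rightharpoonup w(t)$ in $L^2$ for every $t$. The limit is weakly continuous, and $w(0)=W$.

\emph{Step 3. Strong continuity of the limit.} Apply Lemma~\ref{L:cons} with $k=0$ and $\ell$ large. By $L^2$ conservation, $\eta\les\ell^{-1/2}$ and $\zeta\les\ell^{-3/2}$. Therefore
\[
\int\jb{\xi/\ell}^{-2}|\ft w_n(t)|^2d\xi\le\int\jb{\xi/\ell}^{-2}|\ft W+\ft v_n|^2d\xi+C\ell^{-1},
\]
uniformly in $n$. Letting $n\to\infty$ and then $\ell\to\infty$, we get $\|w(t)\|_{L^2}\le\|W\|_{L^2}$. Hence $w(t)\to W$ strongly in $L^2$ as $t\to0$.

Now fix $\chi\in C_c^\infty$ equal to $1$ on $[1,2]$, independently of $g$. Then
\[
\lim_{T\to0}\lim_{n\to\infty}\frac1T\int_0^T\!\!\int u_n\chi\,dx\,dt=\int\M_\kappa[W]\chi\,dx=-\|g\|_{L^2}^2 .
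\]
Since $|\int u\chi|\les_\chi\|u\|_{\FL^{s,p}}$ and $\|g\|_{L^2}$ is arbitrary, norm inflation follows.
\end{proof}

\subsection{Ill-posedness: phase modulation}

\begin{proposition}\label{P:ill2}
Norm inflation occurs in each of the following cases:
\[
\text{\rm(a)}\quad2<p<\infty,\ \ -1<s<-1+\tfrac1{2p};\qquad\qquad\text{\rm(b)}\quad1\le p<2,\ \ s\ge-1 .
\]
\end{proposition}

We need two lemmas. The first is the standard energy estimate behind modulation equations with cubic nonlinearities \cite{KSM}.

\begin{lemma}\label{L:stab}
Let $k\ge2$, $C_0\ge1$, $0<\eps\le1$ and $T\le C_0\eps^{-2}$. Let $a\in C^1([0,T];H^\infty)$ be real, with $\|a\|_{L^\infty_tW^{k+1,\infty}}\le C_0\eps$, and let $v$ be a real smooth solution of mKdV. If
\[
\varrho:=\|v(0)-a(0)\|_{H^k}+\|\G_0[a]\|_{L^1_tH^k}
\]
is at most a small multiple of $\eps$, then $\|v-a\|_{L^\infty_tH^k}\les\varrho$. The constants depend only on $k$ and $C_0$.
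\end{lemma}

\begin{proof}
The difference $e=v-a$ solves $\LL e=6(a+e)^2\dx e+6(2ae+e^2)\dx a-\G_0[a]$. The usual $H^k$ energy estimate gives
\[
\tfrac d{dt}\|e\|_{H^k}\les(\eps+\|e\|_{H^k})^2\|e\|_{H^k}+\|\G_0[a]\|_{H^k}.
\]
We conclude by Gr\"onwall's inequality and a continuity argument.
\end{proof}

\begin{lemma}\label{L:nls}
Let $2<p<\infty$ and $K\ge1$. There are $\tau_1>0$ and a nonzero smooth solution of
\begin{equation}\label{nls}
\partial_\tau\Psi+3i\partial_y^2\Psi=6i|\Psi|^2\Psi
\end{equation}
on $[0,\tau_1]$, with Schwartz data, such that $\|\ft\Psi(\tau_1)\|_{L^p}\ge K\|\ft\Psi(0)\|_{L^p}$.
\end{lemma}

\begin{proof}
Let $\chi=e^{-y^2}$ and $\Psi_0=\chi e^{-6i\tau_1\chi^2}$. As $(\chi^2)''$ has only two zeros, van der Corput's lemma gives $\|\ft\Psi_0\|_{L^\infty}\to0$ as $\tau_1\to\infty$. The $L^2$ norm is fixed and $p>2$, so we can fix $\tau_1$ with $2K\|\ft\Psi_0\|_{L^p}\le\|\ft\chi\|_{L^p}$.

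Let $\Psi^\varsigma$ solve \eqref{nls} with $\varsigma^2\partial_y^2$ in place of $\partial_y^2$, and with data $\Psi_0$. By Gr\"onwall's inequality in the algebra $H^1$, it converges in $C([0,\tau_1];H^1)$ to $\chi e^{6i(\tau-\tau_1)\chi^2}$ as $\varsigma\to0$. By Fatou's lemma, $\|\ft{\Psi^\varsigma}(\tau_1)\|_{L^p}\ge\frac12\|\ft\chi\|_{L^p}$ for small $\varsigma$. The function $\Psi(\tau,y)=\Psi^\varsigma(\tau,\varsigma y)$ solves \eqref{nls}, and the dilation does not change the ratio of the two norms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ill2}]
\emph{Step 1. Wave packets for mKdV.} Let $\eps\to0$. In case (a), take $\ld=\eps$, $\nu=1$, $\varphi=0$, and $\Psi,\tau_1$ as in Lemma~\ref{L:nls}. In case (b), take $\ld=\eps^2$, $0<\nu\les1$, $\tau_1=1$, real functions $\varphi,\chi\in C_c^\infty$, and
\begin{equation}\label{Psib}
\Psi(\tau,y)=\chi(y)\exp\Big(6i\nu^2\tau\chi(y)^2+6i\int_0^\tau\varphi(y-3\tau')^2d\tau'\Big).
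\end{equation}
In both cases $\eps^2\le\ld\le\eps$. Implicit constants may depend on the profiles and on an upper bound for $\nu$. For $0\le t\le\tau_1\eps^{-2}$ and $\vartheta=x+t$, set
\[
B=\eps\varphi(\ld x),\qquad A=\eps\nu\Psi\big(\eps^2t,\ld(x+3t)\big),\qquad h=2\Re(Ae^{i\vartheta}).
\]
Let $v^0$ and $v^1$ be the mKdV solutions with data $B$ and $B+h(0)$. We claim that
\begin{equation}\label{app}
\|v^1-v^0-h\|_{L^\infty_tH^2}\les\eps\nu\ld^{\frac12}.
\end{equation}

In case (a), $v^0=B=0$. In case (b), $\|\G_0[B]\|_{H^4}\les\eps^4$, so Lemma~\ref{L:stab} gives $\|v^0-B\|_{L^\infty_tH^4}\les\eps^2$. Consider $a=v^0+h+h_1$, with the corrector
\[
h_1=-2\Re\big(2BA^2e^{2i\vartheta}+\tfrac14A^3e^{3i\vartheta}\big),\qquad\|h_1\|_{H^2}\les\eps^3\nu\ld^{-\frac12}\le\eps\nu\ld^{\frac12}.
\]
Then $\G_0[a]=\LL(h+h_1)-2\dx\big(a^3-(v^0)^3\big)$. We expand this using
\begin{gather*}
\LL(Ae^{i\vartheta})=(\dt A-3\dx A+3i\dx^2A+\dx^3A)e^{i\vartheta},\qquad\LL e^{2i\vartheta}=-6ie^{2i\vartheta},\qquad\LL e^{3i\vartheta}=-24ie^{3i\vartheta},\\
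(B+h)^3-B^3=6B|A|^2+2\Re\big(3(B^2+|A|^2)Ae^{i\vartheta}+3BA^2e^{2i\vartheta}+A^3e^{3i\vartheta}\big).
\end{gather*}
The leading coefficients of $e^{2i\vartheta}$ and $e^{3i\vartheta}$ cancel by the choice of $h_1$. Those of $e^{i\vartheta}$ cancel because $\dt A-3\dx A+3i\dx^2A=6i|A|^2A$ in case (a), and $\dt A-3\dx A=6i(B^2+|A|^2)A$ in case (b).

The remaining terms are of two kinds. Those which contain $v^0-B$ occur only in case (b), and have $H^2$ norm $\les\eps^4\nu=\eps^3\nu\ld^{1/2}$. The others come from $\dx^3A$, from $\dx^2A$ in case (b), from a derivative falling on a cubic amplitude, or from a nonlinear term containing $h_1$. Each of them equals $\eps^3\nu\ld$ times a harmonic $e^{ij\vartheta}$ times a function of $\ld x$ which is bounded in $H^\infty$. Thus $\|\G_0[a]\|_{H^2}\les\eps^3\nu\ld^{1/2}$. Lemma~\ref{L:stab} applies with $\varrho\les\eps\nu\ld^{1/2}=o(\eps)$, and \eqref{app} follows.

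Since $\|v^0\|_{L^\infty}+\|v^1\|_{L^\infty}\les\eps$, we deduce that
\begin{equation}\label{app2}
\big\|\M_0[v^1]-\M_0[v^0]-2\Re(iAe^{i\vartheta})\big\|_{L^\infty_tL^2}\les\eps^2\nu\ld^{-\frac12}.
\end{equation}

\emph{Step 2. Rescaling.} The functions $u^j(t,x)=N^2\M_0[v^j](N^3t,Nx)$, $j=0,1$, solve \eqref{kdv} and have Schwartz data. Let
\[
t_N=\tau_1N^{-3}\eps^{-2},\qquad\Lambda=N^{s+1}\eps\nu\ld^{-1}(N\ld)^{\frac1p},\qquad\Lambda_0=N\eps^2\ld^{-1}(N\ld)^{\frac1p}.
\]
We shall let $N\to\infty$ in such a way that $N\ld\to0$, $\Lambda$ is fixed, $\Lambda_0$ is bounded and $\nu$ converges. By dominated convergence, for a Schwartz function $G$ and $m\in\mathbb Z$,
\[
\|N^2G(N\ld x)e^{imNx}\|_{\FL^{s,p}}=(1+o(1))\jb{mN}^sN\ld^{-1}(N\ld)^{\frac1p}\|\ft G\|_{L^p}.
\]
We apply this to each term of $\M_0[B+h]=B'+h'+B^2+2Bh+h^2$ at $t=0$. For $j=0,1$, we obtain
\begin{equation}\label{up}
\|u^j(0)\|_{\FL^{s,p}}\le2\Lambda\|\ft\Psi(0)\|_{L^p}+\Lambda_0\big(\|\F(\varphi^2)\|_{L^p}+2\nu^2\|\F(|\Psi(0)|^2)\|_{L^p}\big)+o(1).
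\end{equation}
On the other hand, by \eqref{app2}, the function
\[
\eta\mapsto(N\eps\nu)^{-1}\ld\,\big|(\ft{u^1}-\ft{u^0})(t_N,N+N\ld\eta)\big|
\]
converges in $L^2_{\rm loc}$ to $|\ft\Psi(\tau_1,\eta)|$. In case (b), $\Psi$ is taken here at the limiting value of $\nu$. By Fatou's lemma,
\begin{equation}\label{low}
\liminf_{N\to\infty}\|u^1(t_N)-u^0(t_N)\|_{\FL^{s,p}}\ge\Lambda\|\ft\Psi(\tau_1)\|_{L^p}.
\end{equation}
It suffices to make \eqref{up} small, \eqref{low} large and $t_N$ small. Then one of $u^0,u^1$ is the required solution.

\emph{Step 3. Case {\rm(a)}.} Take $\Lambda=K^{-1/2}\|\ft\Psi(0)\|_{L^p}^{-1}$, and define $\eps$ by $N\eps=\Lambda^pN^{-p(s+1)}$. Since $s>-1$, we have $N\ld\to0$ and $\Lambda_0=(N\eps)^{1+1/p}\to0$. Moreover,
\[
t_N=\tau_1\Lambda^{-2p}N^{2p(s+1)-1}\to0,
\]
because $s<-1+\frac1{2p}$. The right sides of \eqref{up} and \eqref{low} are at most $2K^{-1/2}+o(1)$ and at least $K^{1/2}$, respectively, and $K$ is arbitrary.

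\emph{Step 4. Case {\rm(b)}.} Fix $\Lambda$ and $\Lambda_0\le1$. This determines
\[
\ld=\Lambda_0^pN^{-1-p},\qquad\nu^2=\Lambda^2\Lambda_0^{p-2}N^{-1-p-2s},\qquad t_N=\Lambda_0^{-p}N^{p-2}.
\]
Then $N\ld\to0$, and $t_N\to0$ since $p<2$. As $s\ge-1$ and $p\ge1$, the number $\nu$ converges and $\Lambda_0\nu^2\le\Lambda^2$.

Choose $\chi=1$ on $[0,1]$ and $\varphi=K^{1/2}\varphi_0$, where $\varphi_0(y)=y$ on $[-3,1]$. By \eqref{Psib}, on $[0,1]$ the function $\Psi(1,y)$ is a unimodular constant times $e^{6iK(y^2-3y)}$. Fix a nonzero $\chi_0\in C_c^\infty((0,1))$ and let $G=\chi_0\Psi(1)$. Then $\|\ft G\|_{L^2}\sim1$, and $\|\ft G\|_{L^\infty}\les K^{-1/2}$ by van der Corput's lemma. Young's and H\"older's inequalities give
\[
\|\ft\Psi(1)\|_{L^p}\ges\|\ft G\|_{L^p}\ge\|\ft G\|_{L^2}^{\frac2p}\|\ft G\|_{L^\infty}^{1-\frac2p}\ges K^{\frac1p-\frac12},
\]
with constants independent of $K$ and $\nu$. So \eqref{low} is $\ges\Lambda K^{\frac1p-\frac12}$, while \eqref{up} is $\les\Lambda+\Lambda^2+\Lambda_0K+o(1)$. We choose $\Lambda$ small, then $K$ large, then $\Lambda_0$ small, and finally $N$ large.
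\end{proof}

\begin{remark}\label{R:sharp}
(i) In Step 3, the upper bound on $s$ was used only to make $t_N$ small. So for $2<p<\infty$ and every $s>-1$, arbitrarily small data reach arbitrarily large $\FL^{s,p}$ norms at some time. In particular, \eqref{growth} cannot be replaced by a bound which is uniform in time on a ball.

(ii) In case (a), $\|u^1(0)\|_{H^{-1}}\les(N\eps)^{1/2}\to0$. Given $\kappa>0$, a contraction in $L^2$ then shows that $u^1=\M_\kappa[w]$ for a smooth solution $w$ of \eqref{gar} with $\|w\|_{L^2}\to0$. Since $s<-\frac1p$,
\[
\|(\dx+2\kappa)w-u^1\|_{\FL^{s,p}}=\|w^2\|_{\FL^{s,p}}\les\|w\|_{L^2}^2 .
\]
Hence, for $\kappa>0$, \eqref{gar} exhibits norm inflation in $\FL^{\sigma,p}$ when $2<p<\infty$ and $0<\sigma<\frac1{2p}$. For $\kappa=0$, the same follows from \eqref{app}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi, On the regularization mechanism for the periodic Korteweg-de Vries equation, \emph{Comm. Pure Appl. Math.} 64 (2011), 591--648.
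\bibitem{Bo} J.~Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II, \emph{Geom. Funct. Anal.} 3 (1993), 209--262.
\bibitem{BK} T.~Buckmaster, H.~Koch, The Korteweg-de Vries equation at $H^{-1}$ regularity, \emph{Ann. Inst. H. Poincar\'e C} 32 (2015), 1071--1098.
\bibitem{Ca} R.~Carles, Norm inflation and loss of regularity in negative Sobolev spaces for KdV and KP, arXiv:2605.23698.
\bibitem{CCR} A.~Chapouto, S.~Correia, J.~P.~Ramos, Gauge transform for the Korteweg-de Vries equation and well-posedness below the $H^{-1}$-scale, arXiv:2601.15060.
\bibitem{CGH} Z.~Chen, Z.~Guo, C.~Huang, Complex-valued solutions of the mKdV equations in generalized Fourier-Lebesgue spaces, arXiv:2410.11266.
\bibitem{CCT1} M.~Christ, J.~Colliander, T.~Tao, Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations, \emph{Amer. J. Math.} 125 (2003), 1235--1293.
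\bibitem{CCT2} M.~Christ, J.~Colliander, T.~Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$, \emph{J. Amer. Math. Soc.} 16 (2003), 705--749.
\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi, G.~Velo, On the Cauchy problem for the Zakharov system, \emph{J. Funct. Anal.} 151 (1997), 384--436.
\bibitem{Gr1} A.~Gr\"unrock, An improved local well-posedness result for the modified KdV equation, \emph{Int. Math. Res. Not.} (2004), 3287--3308.
\bibitem{Gr2} A.~Gr\"unrock, On the hierarchies of higher order mKdV and KdV equations, \emph{Cent. Eur. J. Math.} 8 (2010), 500--536.
\bibitem{GV} A.~Gr\"unrock, L.~Vega, Local well-posedness for the modified KdV equation in almost critical $\widehat{H^r_s}$-spaces, \emph{Trans. Amer. Math. Soc.} 361 (2009), 5681--5694.
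\bibitem{Guo} Z.~Guo, Global well-posedness of Korteweg-de Vries equation in $H^{-3/4}(\R)$, \emph{J. Math. Pures Appl.} 91 (2009), 583--597.
\bibitem{HKVZ} S.~Haque, R.~Killip, M.~Vi\c san, Y.~Zhang, Global well-posedness and equicontinuity for mKdV in modulation spaces, arXiv:2411.05300.
\bibitem{Ka} T.~Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, \emph{Adv. Math. Suppl. Stud.} 8 (1983), 93--128.
\bibitem{KPV} C.~Kenig, G.~Ponce, L.~Vega, A bilinear estimate with applications to the KdV equation, \emph{J. Amer. Math. Soc.} 9 (1996), 573--603.
\bibitem{KV} R.~Killip, M.~Vi\c san, KdV is well-posed in $H^{-1}$, \emph{Ann. of Math.} 190 (2019), 249--305.
\bibitem{KVZ} R.~Killip, M.~Vi\c san, X.~Zhang, Low regularity conservation laws for integrable PDE, \emph{Geom. Funct. Anal.} 28 (2018), 1062--1090.
\bibitem{KSM} P.~Kirrmann, G.~Schneider, A.~Mielke, The validity of modulation equations for extended systems with cubic nonlinearities, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 122 (1992), 85--91.
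\bibitem{Ki} N.~Kishimoto, Well-posedness of the Cauchy problem for the Korteweg-de Vries equation at the critical regularity, \emph{Differential Integral Equations} 22 (2009), 447--464.
\bibitem{KKL} F.~Klaus, H.~Koch, B.~Liu, Well-posedness for the KdV hierarchy, arXiv:2309.12773.
\bibitem{KT} H.~Koch, D.~Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, \emph{Duke Math. J.} 167 (2018), 3207--3313.
\bibitem{KTz} H.~Koch, N.~Tzvetkov, Nonlinear wave interactions for the Benjamin-Ono equation, \emph{Int. Math. Res. Not.} (2005), 1833--1847.
\bibitem{MGK} R.~Miura, C.~Gardner, M.~Kruskal, Korteweg-de Vries equation and generalizations II, \emph{J. Math. Phys.} 9 (1968), 1204--1209.
\bibitem{Mo} L.~Molinet, A note on ill posedness for the KdV equation, \emph{Differential Integral Equations} 24 (2011), 759--765.
\bibitem{MW} L.~Molinet, B.~Wang, Local well posedness for KdV with data in a subspace of $H^{-1}$ and applications to illposedness theory for KdV and mKdV, arXiv:0912.2480.
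\bibitem{OW} T.~Oh, Y.~Wang, Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces, arXiv:1806.08761.
\end{thebibliography}

\end{document}
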